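\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\iA}{\mathsf A}
\newcommand{\iB}{\mathsf B}
\newcommand{\iS}{\mathsf S}
\newcommand{\iE}{\mathsf E}
\newcommand{\iK}{\mathsf K}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\acc}{\operatorname{acc}}

\begin{document}
\title{On the Non-Elementary Complexity of Limit Cycles in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Poincar\'e--Bendixson theorem promises that a bounded planar orbit which keeps away from fixpoints converges to a cycle. We show that no algorithm with elementary running time can tell which cycle. This holds for explicitly listed piecewise polynomial vector fields of bounded degree and any fixed smoothness, with exactly two periodic orbits, both hyperbolic and known in advance.

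Papadimitriou and Vishnoi asked whether, in their arithmetic circuit model and in the absence of fixpoints, a true limit cycle can be approached in polynomial space. For the limit cycle of a given orbit the answer is no, unless $\mathbf{PSPACE}=\mathbf{EXP}$. If any cycle in an invariant annulus will do, the problem is still as hard as lexicographically first maximal matching in graphs of exponential size.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first question one asks about a dynamical system $\dot x=f(x)$ is where its orbits end up. In high dimension no algorithm answers it. Reachability is undecidable for piecewise constant $f$ in dimension three \cite{AMP}, and stability of a fixpoint is undecidable for polynomial $f$ in dimension five \cite{Korda}. In the plane an orbit fences itself in, and there are very few things it can do.

\medskip\noindent{\bf Poincar\'e--Bendixson Theorem:}
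{\em If a forward orbit of a continuously differentiable planar field stays in a compact set without fixpoints, then its limit set is a periodic orbit.}

\medskip\noindent
The known computational results suggest that the plane is tame for algorithms as well. Reachability is decidable for planar piecewise constant fields \cite{AMP}, and the periodic orbits and basins of structurally stable planar fields are computable \cite{GZ1,GZ2}. There are negative results, but they use arbitrary computable reals as coefficients \cite{GZ1}, or fields that are not semialgebraic \cite{GZ3}.

Papadimitriou and Vishnoi \cite{PV} took up the complexity of the theorem itself. Their fields are piecewise polynomial, with exponentially many cells, and are given by arithmetic circuits with sign gates. They showed that finding an {\em approximate} cycle or an approximate fixpoint is {\bf PSPACE}-complete. Their main open problem was whether a {\em true} limit cycle can be approached in polynomial space when there are no fixpoints. To our knowledge, no lower bound beyond {\bf PSPACE} was known for predicting a piecewise polynomial flow in the plane.

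\subsection{Our Contributions}

{\em We show that predicting a planar flow can take longer than any fixed tower of exponentials.} Write $\tow(0)=1$ and $\tow(j+1)=2^{\tow(j)}$. Our first result needs no complexity assumption and no succinct encoding.

\medskip\noindent{\bf Non-Elementary Poincar\'e--Bendixson Theorem (Theorem \ref{thm:tower}):}
{\em There are two fixed ovals $\Gamma_+,\Gamma_-$ and a fixed disc $B_0$ with the following property. Suppose we are given the list of cells and polynomials of a planar field. We are promised that $\Gamma_\pm$ are its only periodic orbits, that both are hyperbolic and attracting, and that one of them attracts all of $B_0$. Then deciding which one takes time $\tow(\Omega(\log N))$ on inputs of length $N$.}

\medskip\noindent
On our instances the question is decidable, since one can follow an orbit until it is trapped. The answer is also the same on a whole disc of initial points, so the difficulty does not come from the precision of the initial point.

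These fields have finitely many fixpoints, and the orbit passes very close to some of them. The open problem of \cite{PV} forbids fixpoints. It can be read in two ways, and we treat both. In the first reading we want the cycle that the Poincar\'e--Bendixson theorem assigns to a given orbit.

\medskip\noindent{\bf Complexity of the true cycle of an orbit (Theorem \ref{thm:exp}):}
{\em Given a circuit for a $1$-Lipschitz field on a fixed compact domain without fixpoints, and a point whose orbit stays in the domain, it is {\bf EXP}-hard (indeed $\oplus\mathbf{EXP}$-hard) to find a point within $1/5$ of the limit cycle of that orbit.}

\medskip\noindent
In the second reading the whole domain is invariant, and any cycle is acceptable. Here we fall short of {\bf EXP}-hardness and prove the following.

\medskip\noindent{\bf Complexity of some true cycle (Theorem \ref{thm:cc}):}
{\em Given a circuit for a $1$-Lipschitz field on an invariant annulus without fixpoints, finding a point within $1/400$ of any periodic orbit is as hard as lexicographically first maximal matching in a graph described by a Boolean circuit.}

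\medskip\noindent
The ordinary version of this matching problem is, like stable marriage, complete for the comparator circuit class {\bf CC}, which is conjectured to admit no efficient parallel algorithms \cite{MS,CFL}. We know of no polynomial-space algorithm for the succinct version.

The first two proofs rest on three ideas.
\begin{enumerate}
\item One turn around an annulus can execute a program on a single real register, with instructions such as $x\mapsto x+1$ and $x\mapsto e^x$. A short program can subtract a precisely prescribed, extremely small number $\delta$.
\item The resulting spiral needs $\lfloor1/\delta\rfloor$ turns to travel a distance $1$. A branched double cover converts the parity of this number into a choice between two cycles.
\item For a suitable $\delta$ with boundedly many signed binary digits, this parity is the outcome of a very long computation.
\end{enumerate}
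Several ingredients have classical sources. Exponential transition maps at degenerate fixpoints are familiar from work on Hilbert's 16th problem \cite{Il}. Our doubling of the program length for each level of a tower comes from the Baumslag group \cite{Bau,MUW}. Encoding computations by bit masks is due to Jones and Matijasevi\v c \cite{JM}, and single bits of huge numbers were shown to be hard in \cite{ABKM}. The third proof adapts the simulation of formulas by small matrices from \cite{BC,BIZ}.

\section{Planar Flows as Programs}\label{sec:programs}

Fix an integer $r\ge1$. A field is {\em piecewise polynomial} if its domain is divided into finitely many cells, each defined by boundedly many polynomial inequalities, and the field is polynomial on each cell. All our fields are $C^r$, and all degrees are bounded in terms of $r$ alone.

A field is {\em explicit} if its cells and polynomials are listed, with rational coefficients in binary. A {\em circuit}, as in \cite{PV}, has gates $+,-,\times$, sign gates and rational constants. A circuit can build a large constant by repeated squaring, and this does not affect its degree in the coordinates.

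We work in the annulus $\mathcal A=\{(u,v):\rho\in I\}$, where $\rho=u^2+v^2$ and $I=[\frac58,\frac98]$.

\begin{definition}
An {\em instruction} is an equation $d\rho/d\sigma=P(\sigma,\rho)/Q(\sigma,\rho)$ on $[0,1]\times I$. Here $P$ is polynomial in $\sigma$, and is $C^r$ and piecewise polynomial in $\rho$. The denominator $Q$ is a polynomial, nonnegative on $[0,1]\times I$, with finitely many zeros there, all having $\sigma\in\{0,1\}$. The values of $\rho$ at these zeros are the {\em singular levels} of the instruction.

An instruction is run {\em forward}, with $\sigma$ going from $0$ to $1$, or {\em backward}. A {\em program} is a list of such runs, executed from left to right. The program $W^{-1}$ undoes the runs of $W$ in reverse order.
\end{definition}

We use only finitely many denominators, and only runs whose solutions stay in $I$.

\begin{lemma}\label{lem:flow}
Let $W_1,W_2$ be programs of length at most $N$. There is a $C^r$ piecewise polynomial field $f$ on $\mathcal A$, with $O(N)$ cells, such that:
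\begin{enumerate}
\item[(a)] $\mathcal A$ is forward invariant, and $f$ is a positive multiple of $(-v,u)$ where $|u|\ge\frac12$;
\item[(b)] $f$ has finitely many fixpoints, and none if no instruction has a singular level;
\item[(c)] an orbit executes $W_1$ on $\rho$ in the upper half-plane and $W_2$ in the lower half-plane, as long as it avoids the singular levels of the current instruction.
\end{enumerate}
\end{lemma}

\begin{proof}
Pad both programs to length $N$ with $d\rho/d\sigma=0$. Cut $[-\frac12,\frac12]$ into $N$ equal blocks, and each block into four equal pieces. Let $\sigma(u)$ be a $C^{r+1}$ piecewise polynomial function equal to $\frac12$ outside the blocks. Within each block it moves through the values $\frac12,0,1,0,\frac12$, strictly monotonically on each piece. Its first $r+1$ derivatives vanish at the ends of every piece.

Since $\rho\ge\frac58$, the strips over the blocks miss the line $v=0$. Assign the runs of $W_1$ to the upper strips from right to left, and those of $W_2$ to the lower strips from left to right. In a strip with instruction $P/Q$, put
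\[
G=\sigma'(u)\,\frac{P(\sigma(u),\rho)}{Q(\sigma(u),\rho)}
\]
on the second piece traversed if the run is forward, and on the third if it is backward. Put $G=0$ everywhere else.

On the same strip let $\Phi=Q(\sigma(u),\rho)\prod_{Q'\ne Q}Q'(\frac12,\rho)$, where $Q'$ ranges over our finite set of denominators. Outside the strips let $\Phi=\prod_{Q'}Q'(\frac12,\rho)$. Define
\[
f=\Phi\cdot(-v,\;u-G/2).
\]
Both $\Phi$ and $\Phi G$ are piecewise polynomial, and they are $C^r$ because $\sigma$ is flat at the ends of the pieces. We have $\dot u=-v\Phi$ and $\dot\rho=-v\Phi G$, so $d\rho/du=G$. This gives (a) and (c). The field vanishes only where $\Phi$ does, which gives (b).
\end{proof}

\paragraph{\bf The instructions.}
Put $y=\frac98-\rho$, and call $x=1/y\in[2,\infty]$ the {\em register}. The unit circle is the level $x=8$. Let
\[
q(\sigma,y)=(1-\sigma+\sigma^2)\,y+\sigma(1-\sigma).
\]
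For $y\ge0$ and $0\le\sigma\le1$ this vanishes only at $(0,0)$ and $(1,0)$. Consider the following equations, where $a\ge0$.
\[
\begin{array}{c|c|c}
\text{name}&dy/d\sigma&\text{effect}\\ \hline
\iA&-y^2&x\mapsto x+1\\
\iB&-y^2/(1+\sigma)&x\mapsto x+\ln2\\
\iS_a&-ay/(1+\sigma)&x\mapsto2^ax\\
\iE&-y(\sigma-\sigma y+y^2)/q(\sigma,y)&x\mapsto e^x
\end{array}
\]
The first three effects follow by integration. In terms of $x$, the last equation reads
\[
\frac{dx}{d\sigma}=\frac{\sigma x^2-\sigma x+1}{1-\sigma+\sigma^2+\sigma(1-\sigma)x}.
\]
It has the first integral $(1-\sigma)x+\ln(1-\sigma+\sigma x)$, which equals $x$ at $\sigma=0$ and $\ln x$ at $\sigma=1$. The first integral is at least $\ln x$ throughout, so solutions do not blow up.

Multiply all four right-hand sides by a $C^r$ piecewise polynomial cutoff $\chi(y)\in[0,1]$, equal to $1$ for $y\le\frac15$ and to $0$ for $y\ge\frac14$. Each instruction is then an increasing homeomorphism of $[2,\infty)$ and the identity on $[2,4]$. Its backward run is its exact inverse. Since $x$ does not decrease during a forward run, the listed effect holds for all $x\ge5$.

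We also need {\em central} versions $\hat\iS_a$ and $\hat\iE$, obtained by replacing $y$ with $\hat y=100(\rho-1)^2$. These are instructions, because $d\hat y/d\sigma$ is divisible by $\hat y$. They preserve each side of the level $x=8$, and we regard them as fixing this level. They are the identity for $|\rho-1|\ge\frac1{20}$. On the interval
\[
J=\{|\rho-1|\le\tfrac1{25}\},\qquad\text{where }6\le x\le12\text{ and }1/\hat y\ge6,
\]
they have the listed effect on $1/\hat y$. Only $\iE$ and $\hat\iE$ have singular levels, namely $x=\infty$ and $x=8$ respectively.

Finally, let $\iK$ be the instruction
\[
dy/d\sigma=\lambda\,(\tfrac13-y)\max(y-\tfrac17,0)^{r+1},
\]
which is only run forward. It is the identity for $x\ge7$, and it fixes $x=3$ with $0<\iK'(3)<1$. It moves every other $x<7$ strictly toward $3$. We fix an integer $\lambda$ so large that $\iK(6)<4$.

\section{Counting the Turns of a Spiral}\label{sec:turns}

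Identify $(u,v)$ with $u+iv$, and consider the double cover $\zeta\mapsto2\zeta^2-1$. It is branched over the point $-1\in\mathcal A$. Let $\Omega$ be the preimage of $\mathcal A$, a disc with two holes.

The circle $x=3$, that is $\rho=\frac{19}{24}$, does not enclose $-1$. It therefore lifts to two ovals. On both of them
\[
(\operatorname{Re}\zeta)^2\ge\operatorname{Re}\zeta^2=\frac{1+u}2>\frac1{25}.
\]
Call them $\Gamma_+$ and $\Gamma_-$, according to the sign of $\operatorname{Re}\zeta$. Let $B_0$ be the disc $|\zeta-1.002|\le0.001$. Its image lies in $\{u>\frac12,\ 1<\rho<\frac{26}{25}\}$.

\begin{proposition}\label{prop:turns}
Let $0<\delta<1$, and suppose that $T=1/\delta$ has fractional part in $[\frac12,\frac23]$. Let $U,D$ be programs in $\iA,\iB,\iS_a,\iE$, and let $C$ be a program in $\hat\iS_a,\hat\iE$. Assume:
\begin{enumerate}
\item[(i)] $U(6)\ge6$ and $U(8)\ge U(7)+1$;
\item[(ii)] $D(x)=x-\delta$ for $x\ge U(6)$;
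\item[(iii)] $|U(C(x))-U(8)|<\delta/10$ on $J$.
\end{enumerate}
Then there is a $C^r$ piecewise polynomial field $F$ on $\Omega$, with a number of cells linear in the lengths of the programs, such that:
\begin{enumerate}
\item[(a)] $\Omega$ is forward invariant and contains finitely many fixpoints. If $\iE,\hat\iE$ are not used, the only fixpoint is $\zeta=0$.
\item[(b)] $\Gamma_\pm$ are hyperbolic attracting cycles. They are the only periodic orbits, except for the outer boundary when $\iE$ is not used.
\item[(c)] Every orbit starting in $B_0$ avoids the disc $|\zeta|<\frac1{20}$. It converges to $\Gamma_+$ if $\lfloor T\rfloor$ is even, and to $\Gamma_-$ if $\lfloor T\rfloor$ is odd.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be the field of Lemma \ref{lem:flow} for
\[
W_1=C,\ U,\ D,\ \iA,\ U^{-1},\ C^{-1},\qquad
W_2=C,\ U,\ \iA^{-1},\ U^{-1},\ \iK,\ C^{-1}.
\]
Put $F(\zeta)=\bar\zeta\,f(2\zeta^2-1)$. Along a solution of $F$, the point $2\zeta^2-1$ has velocity $4|\zeta|^2f$. So, away from $\zeta=0$, orbits of $F$ cover orbits of $f$. This proves (a).

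\smallskip\noindent{\bf The return map.}
The end of $W_1$ cancels the beginning of $W_2$. In the coordinate $\xi=C(x)$ on the positive $u$-axis, the return map of $f$ is therefore
\[
\Pi=\iK\circ U^{-1}\circ D\circ U.
\]
It is continuous and increasing, and it equals $\iK$ on $[2,4]$. By (ii), $\Pi(\xi)<\xi$ for $\xi\ge6$. For $4\le\xi\le6$ we have $\Pi(\xi)\le\Pi(6)\le\iK(6)<4$. Hence $3$ is the only fixed point, its multiplier is $\iK'(3)$, and the iterates of any $\xi>3$ decrease to it.

Every instruction fixes the level $x=3$, so this circle is the corresponding periodic orbit. The outer circle is invariant, and it contains fixpoints when $\iE$ is used. This proves (b).

\smallskip\noindent{\bf The number of turns.}
Take an orbit starting in $B_0$ and project it to $\mathcal A$. It moves along a circle while $u>\frac12$. So we may start it on the positive axis, at a level $x_0\in J$ with $x_0>8$. Put $\xi_0=C(x_0)$ and $\xi_k=\Pi(\xi_{k-1})$. The $k$-th crossing of the negative axis takes place at the level $C^{-1}(\eta_k)$, where
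\[
\eta_k=U^{-1}\circ\iA\circ D\circ U(\xi_{k-1}).
\]

By (iii), $U(\xi_0)=U(8)+\theta\delta$ with $|\theta|<\frac1{10}$. For $k\le\lfloor T\rfloor$, assumption (i) gives $U(8)+(\theta-k)\delta>U(8)-1\ge U(7)$. So $\iK$ acts trivially during these turns, and $U(\xi_k)=U(8)+(\theta-k)\delta$. Since $T\delta=1$, it follows that
\[
U(\eta_k)-U(8)=(T+\theta-k)\,\delta\qquad(1\le k\le\lfloor T\rfloor+1).
\]
This exceeds $\delta/10$ for $k\le\lfloor T\rfloor$, and is below $-\delta/10$ for $k=\lfloor T\rfloor+1$. The later $\eta_k$ are smaller still.

In particular no $\xi_k$ or $\eta_k$ equals $8$. The orbit therefore never enters a central instruction on its singular level, and the computation above is valid. By (iii), no crossing of the negative axis has its level in $J$. Exactly $\lfloor T\rfloor$ crossings take place outside the unit circle.

\smallskip\noindent{\bf The choice of a sheet.}
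The orbit moves along circles while $u<-\frac12$. Hence it avoids the disc of radius $\frac1{200}$ about $-1$, whose preimage is $|\zeta|<\frac1{20}$.

The imaginary axis is the preimage of the ray $(-\infty,-1]$. The projected orbit crosses this ray exactly $\lfloor T\rfloor$ times, each time transversally. So $\operatorname{Re}\zeta$, which starts out positive, changes sign exactly $\lfloor T\rfloor$ times. The projected orbit converges to the circle $x=3$, and (c) follows.
\end{proof}

\section{The Non-Elementary Poincar\'e--Bendixson Theorem}

It remains to find a number $\delta$ for which the parity of $\lfloor1/\delta\rfloor$ is hard, and a short program that subtracts it.

\subsection{A Hard Digit}

We use one-tape nondeterministic machines, in the usual normal form for tableau arguments. A configuration is a string in which the scanned cell also carries the state. The head never moves left of its starting cell, and it stays in place during a nondeterministic step. An accepting computation ends by making every cell blank, including the scanned one. A rejecting computation leaves a non-blank symbol forever. Any machine can be put in this form with polynomial slowdown, and with the same number $\acc(z)$ of accepting computations on each input $z$.

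A {\em tile} is a quadruple of symbols whose last entry is a possible successor of the second entry, when the first and third are its neighbors. Tiles describe the steps of the machine exactly. Fix a machine, and let $m$ be its number of tiles.

\begin{lemma}\label{lem:digit}
Suppose that all computations on a nonempty input $z$ end within $t$ steps. Let $w\ge t+|z|+3$, $n\ge(t+2)w$ and $2^n\ge6+\log_2m$. There are positive integers $e_0,\dots,e_{m+1}$ such that
\[
\delta=2^{-e_0}-\sum_{j=1}^{m+1}2^{-e_j}
\quad\text{satisfies}\quad
\delta\ge2^{-e_0-1},\qquad
\frac1\delta\in\acc(z)+2\mathbb Z+\Bigl[\frac12,\frac23\Bigr].
\]
Each $e_j$ is a sum of $O(|z|)$ numbers $\pm2^{k_1n+k_2w+k_3}$, with nonnegative integers $k_1,k_2=O(1)$ and $k_3=O(|z|)$. The signs and the $k_i$ can be computed from $z$ in polynomial time.
\end{lemma}

\begin{proof}
{\bf From computations to equations.}
Pad each configuration to length $w$, with one blank on the left and the remaining blanks on the right. Write the configurations one after another as $s_0s_1s_2\cdots$, and let $s_{-1}$ be blank. Computations correspond bijectively to sequences that begin with the initial configuration and in which every
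\[
\tau_i=(s_{i-1},s_i,s_{i+1},s_{i+w})
\]
is a tile. A computation accepts if and only if $s_i$ is blank for all $i\ge n-1$.

For a tile $\tau$, let $X_\tau$ be the sum of $2^i$ over those $i<n$ with $\tau_i=\tau$. These integers are {\em disjoint}: no two have a $1$ in the same binary position. Moreover
\begin{equation}\label{eq:total}
\sum_\tau X_\tau=2^n-1.
\end{equation}
For a non-blank symbol $b$, let $X^j_b$ be the sum of $X_\tau$ over the tiles with $j$-th entry $b$. Let $I_b$ be the sum of $2^i$ over the positions of $b$ in the initial configuration. An accepting computation satisfies
\begin{equation}\label{eq:masks}
X^1_b=2X^2_b,\qquad X^2_b=2X^3_b,\qquad X^2_b=I_b+2^wX^4_b.
\end{equation}

Conversely, a disjoint solution of \eqref{eq:total} and \eqref{eq:masks} assigns one tile to each $i<n$. Let $s_i$ be its second entry, and let $s_i$ be blank for all other $i$. Compare binary digits in \eqref{eq:masks}. The first equation says that the first entry of the tile at $i$ is $s_{i-1}$, and that $s_{n-1}$ is blank. The second says that its third entry is $s_{i+1}$. The third says that the sequence begins with the initial configuration, and that the fourth entry is $s_{i+w}$. So there are exactly $\acc(z)$ disjoint solutions.

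\smallskip\noindent{\bf One equation.}
Write \eqref{eq:masks} as $\sum_\tau\alpha_{\ell\tau}X_\tau=\beta_\ell$ for $0\le\ell<g$. Here $|\alpha_{\ell\tau}|\le2^w$ and $0\le\beta_\ell<2^w$. With $R=2^{3n}$, put
\[
a_\tau=R^g+\sum_{\ell<g}\alpha_{\ell\tau}R^\ell,\qquad
M=(2^n-1)R^g+\sum_{\ell<g}\beta_\ell R^\ell.
\]
Then $a_\tau\ge R^g/2$ and $M<2^nR^g$. Suppose that $\sum a_\tau X_\tau=M$ in nonnegative integers. Then $\sum X_\tau<2^{n+1}$, so each of the $g$ equations has an error smaller than $2^{n+w+1}+2^w<R$. Reducing modulo $R,R^2,\dots$ shows that these errors vanish, and then \eqref{eq:total} holds too. So $\sum a_\tau X_\tau=M$ has exactly $\acc(z)$ disjoint solutions.

\smallskip\noindent{\bf One coefficient.}
Let $P(Z)=\sum_\tau Z^{a_\tau}$, and write $1/(1-P(Z))=\sum_kc_kZ^k$. The coefficient $c_k$ counts sequences of tiles of total weight $k$, so $0\le c_k\le m^k$. We have
\[
\frac1{1-P(Z)}=\prod_{i\ge0}\bigl(1+P(Z)^{2^i}\bigr)
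\equiv\prod_{i\ge0}\Bigl(1+\sum_\tau Z^{2^ia_\tau}\Bigr)\pmod2.
\]
The coefficient of $Z^M$ on the right counts the disjoint solutions of $\sum a_\tau X_\tau=M$. Hence $c_M\equiv\acc(z)\pmod2$.

\smallskip\noindent{\bf One digit.}
Put $L=2^{(3g+2)n}$. Then $L\ge2^n(M+1)$, so $2^L\ge64\,m^{M+1}$. Let $p=P(2^{-L})\le\frac1{64}$, and consider
\[
T_0=\frac{2^{LM}}{1-p}=\sum_kc_k2^{L(M-k)}.
\]
The terms with $k<M$ are even integers. Those with $k>M$ add up to at most $2m^{M+1}2^{-L}\le\frac1{32}$. Thus $T_0\in\acc(z)+2\mathbb Z+[0,\frac1{32}]$. Finally, set
\[
\delta=\frac1{T_0}-2^{-2LM-1}
=2^{-LM}-\sum_\tau2^{-L(M+a_\tau)}-2^{-2LM-1}.
\]
With $\eta=2^{-LM-1}/(1-p)\le\frac1{64}$, we get
\[
\frac1\delta-T_0=\frac1{2(1-p)^2(1-\eta)}\in\Bigl[\frac12,\ 0.53\Bigr].
\]
This gives the claim about $1/\delta$. The remaining claims can be read off from the formulas, with $e_0=LM$.
\end{proof}

\subsection{The Reduction}

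A {\em term} is an expression built from $1$ by addition, subtraction and $H\mapsto2^H$. Its value may be negative or fractional. Its {\em size} is its number of symbols, and its {\em depth} is the nesting depth of its exponentiations. Put $t_0=6$ and $t_{j+1}=e^{t_j}$, and note that $t_{j+1}\ge2t_j+1$.

\begin{lemma}\label{lem:terms}
Let $H$ be a term of size $s$ and depth $d$, and let $\kappa\in\{1,\ln2\}$. Then $|H|\le t_s$. There is a program $V$ in $\iA,\iB,\iE$, of length at most $6s2^d-5$, such that
\[
V^{\pm1}(x)=x\pm\kappa H\qquad\text{for all }x\ge t_{2s}.
\]
\end{lemma}

\begin{proof}
We use induction on $H$; the bound $|H|\le t_s$ is immediate. For $H=1$ take $\iA$ or $\iB$. For $H=H_1\pm H_2$, concatenate the two programs, inverting the second if necessary. The intermediate value is at least $t_{2s}-t_s\ge t_{2s-1}$, so both act as claimed.

Let $H=2^{H'}$, where $H'$ has size $s'=s-1$. Let $V'$ be the program that adds $H'\ln2$. For $\kappa=1$ take
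\[
V=\iE^{-1},\ V'^{-1},\ \iE,\ \iA,\ \iE^{-1},\ V',\ \iE,
\]
and for $\kappa=\ln2$ replace $\iA$ by $\iB$. The program $V^{-1}$ differs from $V$ only in the direction of the middle run.

Let $x\ge t_{2s'+2}$. The first three steps produce $\ln x$, then $\ln x-H'\ln2\ge t_{2s'}+1$, and then $2^{-H'}x$. The middle step adds $\pm\kappa$, which changes the logarithm by less than $1$. So $V'$ also receives an argument that is at least $t_{2s'}$, and it returns at least $\ln x-1\ge5$. Every step thus has its intended effect, and the result is
\[
2^{H'}(2^{-H'}x\pm\kappa)=x\pm\kappa H.
\]
The length is at most $2(6s'2^{d-1}-5)+5\le6s2^d-5$.
\end{proof}

\begin{theorem}[Non-elementary Poincar\'e--Bendixson Theorem]\label{thm:tower}
Fix a deterministic machine in normal form with running time at most $\tow(\lfloor\log_2|z|\rfloor)$ on long inputs $z$. From $z$ one can compute in polynomial time an explicit $C^r$ field on $\Omega$ with these properties:
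\begin{enumerate}
\item[(a)] $\Omega$ is forward invariant and contains finitely many fixpoints;
\item[(b)] the only periodic orbits are $\Gamma_+$ and $\Gamma_-$, and both are hyperbolic and attracting;
\item[(c)] all orbits from $B_0$ converge to $\Gamma_-$ if $z$ is accepted, and to $\Gamma_+$ otherwise.
\end{enumerate}
Consequently there is $c>0$ such that every algorithm distinguishing the two cases takes more than $\tow(\lfloor c\log N\rfloor)$ steps on infinitely many inputs, where $N$ is the input length.
\end{theorem}

\begin{proof}
We may assume that $z$ is long. Let $j=\lfloor\log_2|z|\rfloor$. Apply Lemma \ref{lem:digit} with
\[
t=\tow(j),\qquad w=\tow(j+1),\qquad n=\tow(j+2).
\]
The numbers $w$ and $n$ are terms of size $O(j)$. So $\delta$ is a term of size $s=O(|z|^2)$ and depth at most $j+4$. By Lemma \ref{lem:terms}, a program $D$ of length $O(|z|^3)$ subtracts $\delta$ from every $x\ge t_{2s}$.

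Put $h=2s$. Let $U$ consist of $h$ runs of $\iE$, and let $C$ consist of $h+3$ runs of $\hat\iE$. Since $U(6)=t_h$, conditions (i) and (ii) of Proposition \ref{prop:turns} hold.

For (iii), note that $C$ maps $J$ into $|\rho-1|\le1/(10\sqrt{t_{h+3}})$. On $J$ we have $dx/d\rho=x^2\le144$ and $U'(x)\le t_{h+1}^{\,h}\le t_{h+2}$. Also $e_0\le t_{s-1}$, so $\delta\ge2^{-e_0-1}\ge1/t_h$. Therefore, on $J$,
\[
|U(C(x))-U(8)|\le15\,t_{h+2}\,e^{-t_{h+2}/2}<\frac1{10\,t_h}\le\frac\delta{10}.
\]
Proposition \ref{prop:turns} now gives (a)--(c), because $\lfloor1/\delta\rfloor\equiv\acc(z)\pmod2$.

The field has $O(|z|^3)$ cells. No instruction used here has a variable parameter, so the coefficients have $O(\log|z|)$ bits. Hence $N\le|z|^4$ for long $z$. By the time hierarchy theorem, we can choose the machine so that its language is not decidable in time $\tow(\lfloor\frac12\log_2|z|\rfloor)$ plus a polynomial. The last assertion follows.
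\end{proof}

\section{The Complexity of True Cycles without Fixpoints}

We now forbid fixpoints and move to the circuit model of \cite{PV}. The instruction $\iE$ is no longer available. In its place we use $\iS_a$, with a parameter $a$ that has exponentially many bits and is computed by repeated squaring.

Large parameters do not affect the degrees, but they do affect the Lipschitz constant. To compensate we multiply the field by $2^{-2^{p}}$, where $p$ is polynomial in the input length. This leaves the orbits unchanged and makes the field $1$-Lipschitz. The fields in this section are thus nowhere zero, but doubly exponentially slow. This is why our bounds do not conflict with the {\bf PSPACE} algorithm of \cite{PV}, which may answer with an approximate fixpoint.

\subsection{The Cycle of a Given Orbit}

Let $\Omega_0=\Omega\setminus\{|\zeta|<\frac1{20}\}$. Recall that $\oplus\mathbf{EXP}\supseteq\mathbf{EXP}$ is the class of languages $\{z:\acc(z)\text{ is odd}\}$ for machines that run in exponential time.

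\begin{theorem}[Complexity of the true cycle of an orbit]\label{thm:exp}
For every language in $\oplus\mathbf{EXP}$, one can compute from $z$ in polynomial time a circuit for a $1$-Lipschitz $C^r$ field on $\Omega_0$ without fixpoints. All orbits from $B_0$ stay in $\Omega_0$. They converge to $\Gamma_-$ if $z$ is in the language, and to $\Gamma_+$ otherwise.

In particular, unless $\mathbf{PSPACE}=\mathbf{EXP}$, no polynomial-space algorithm finds a point within $\frac15$ of the limit cycle of a given orbit.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:digit} with $t$ exponential, $w=t+|z|+3$ and $n=(t+2)w$. Each exponent $k_1n+k_2w+k_3$ has polynomially many bits. So each $e_j$ is computed by a circuit of polynomial size.

Let $U$ be the empty program. Let $D$ consist of the triple $\iS_{e_0},\iA^{-1},\iS_{e_0}^{-1}$, followed by the triples $\iS_{e_j},\iA,\iS_{e_j}^{-1}$ for $1\le j\le m+1$. For $x\ge6$ the register never drops below $5$, and $D(x)=x-\delta$.

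Let $C=\hat\iS_{2e_0+20}$. It divides $\rho-1$ by $2^{e_0+10}$ on $J$, so there
\[
|C(x)-8|\le\tfrac{144}{25}\,2^{-e_0-10}<\delta/10.
\]
Proposition \ref{prop:turns} gives a field whose only fixpoint is $\zeta=0$. We restrict it to $\Omega_0$ and slow it down as described above. Since $|\operatorname{Re}\zeta|>\frac15$ on both ovals, a point within $\frac15$ of the limit cycle reveals the answer.
\end{proof}

The number of cells here depends only on the machine. If the machine runs in polynomial time, the $e_j$ can be written in binary. So for explicit fields without fixpoints, with a bounded number of cells, the same problem is $\oplus\mathbf P$-hard.

\subsection{Any Cycle}

The domain $\Omega_0$ contains the orbits we follow, but other orbits leave it through the small hole. In an invariant annulus without fixpoints all cycles are nested, and the phase of a spiral no longer decides anything. We need a different source of hardness, and we find it in the {\em sign} of the drift.

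An instance of {\sc Succinct Greedy Matching} is a Boolean circuit describing a bipartite graph with $N=2^n$ vertices on each side, together with one marked edge. The edges are scanned in lexicographic order, and each edge that is disjoint from those already kept is kept. The question is whether the marked edge is kept.

\begin{theorem}[Complexity of some true cycle]\label{thm:cc}
From an instance of {\sc Succinct Greedy Matching} one can compute in polynomial time a circuit for a $1$-Lipschitz $C^r$ field on $\mathcal A$. The annulus is forward invariant and contains no fixpoints. All periodic orbits lie in $\rho>\frac78+\frac1{160}$ if the marked edge is kept, and in $\rho<\frac78-\frac1{160}$ otherwise.

In particular, any point within $\frac1{400}$ of any periodic orbit reveals the answer.
\end{theorem}

\begin{proof}
{\bf A sign.}
Give the $k$-th pair of vertices in lexicographic order the weight $2^{N^2-k}$. As is well known, the greedy matching is then the unique matching of maximum weight. Call its weight $\mu$.

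Put $b=2^{N^2+3}$. Let $Y$ be the $N\times N$ matrix with entry $b^{\text{weight}}$ on each edge and $0$ elsewhere. By the Cauchy--Binet formula,
\[
\Delta=\det\begin{pmatrix}\mathrm{Id}&Y\\-Y^{\top}&\mathrm{Id}\end{pmatrix}
\]
is the sum of the squares of all minors of $Y$, including the empty one. Each matching contributes $\pm b^{\text{weight}}$ to one minor, and there are at most $2^{N^2}$ matchings. Hence $\frac12b^{2\mu}\le\Delta\le2b^{2\mu}$.

Define $\Delta'$ in the same way, with the marked edge deleted. The deletion lowers $\mu$ exactly when that edge is kept. So the integer $\Theta=\Delta-8\Delta'$ is positive if the edge is kept, and negative otherwise.

Mahajan and Vinay \cite{MV} express a determinant as a sum over paths in a layered graph of polynomial size. Each arc is labeled by $0$, $\pm1$, or plus or minus an entry of the matrix, and the label is found by simple comparisons of indices. It follows that $\Theta$ is the $(1,1)$ entry of a product $Y_1\cdots Y_R$ of matrices of order $R$, where $R=2^d=N^{O(1)}$. Every entry of these matrices is $0$ or $\pm2^e$, with $0\le e\le(N^2+3)2^{N^2}$. A circuit of size polynomial in the input computes $e$ and the sign from the indices.

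\smallskip\noindent{\bf A small rotation.}
Let $X_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $X_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Their Lie brackets satisfy $[[X_+,X_-],X_\pm]=\pm2X_\pm$. Write $\langle g,h\rangle=ghg^{-1}h^{-1}$, and let $\varepsilon$ be a parameter.

For a single factor $Y_\ast$ put $V^\pm(Y_\ast;i,i')=\mathrm{Id}+\varepsilon(Y_\ast)_{ii'}X_\pm$. For a dyadic block of factors, whose product $Y_\ast=Y'Y''$ is split into halves, put
\[
V^\pm(Y_\ast;i,i')=\prod_{l=1}^R
\Bigl\langle\bigl\langle V^+(Y';i,l),\,V^-(Y'';l,i')\bigr\rangle,\ \mathrm{Id}\pm\varepsilon X_\pm\Bigr\rangle.
\]
The leading term of a commutator is the Lie bracket of the leading terms. By induction, for a block of $2^j$ factors,
\[
V^\pm(Y_\ast;i,i')=\mathrm{Id}+\gamma_j\,(Y_\ast)_{ii'}\,\varepsilon^{k_j}X_\pm+O(\varepsilon^{k_j+1}),
\]
where $\gamma_0=k_0=1$, $\gamma_{j+1}=2\gamma_j^2$ and $k_{j+1}=2k_j+1$. Take the whole product and $i=i'=1$, and write $k=k_d$. We obtain
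\[
V=V^-(V^+)^{-1}=\mathrm{Id}+\gamma_d\Theta\,\varepsilon^k(X_--X_+)+O(\varepsilon^{k+1}).
\]
This is a product of $\ell\le2(10R)^d$ elementary matrices $\mathrm{Id}+\varepsilon cX_\pm$, with each $c$ equal to $0$ or $\pm2^e$.

Let $c_\ast\ge1$ bound all the $|c|$, and put $\varepsilon_0=1/(\ell c_\ast)$. For complex $|\varepsilon|\le\varepsilon_0$ we have $\|V\|<3$. By Cauchy's estimate, for $0<\varepsilon\le\varepsilon_0^{k+1}/100$ the remainder above has norm at most $6(\varepsilon/\varepsilon_0)^{k+1}<\varepsilon^k$. We fix such an $\varepsilon=2^{-e_\ast}$, where $e_\ast$ is obtained from $2$ by polynomially many squarings.

The matrix $X_--X_+$ is the rotation by a right angle, and $|\gamma_d\Theta|\ge1$. So for every unit vector $\nu$,
\begin{equation}\label{eq:sign}
\det(\nu,V\nu)\text{ has the sign of }\Theta.
\end{equation}

\smallskip\noindent{\bf The program.}
Put $s=8\rho-7\in[-2,2]$, $\varphi=40\arctan s$ and $\nu=(\cos\varphi,\sin\varphi)$. The entries of $\nu$ are rational in $s$, with denominator $(1+s^2)^{20}$. A linear equation with matrix $X$ acts on the angle $\varphi$ by $d\varphi/d\sigma=\det(\nu,X\nu)$. For
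\[
X=X_+,\qquad X=X_-,\qquad X=\operatorname{diag}\bigl(a/(1+\sigma),\,0\bigr)
\]
this gives instructions without singular levels. They realize the matrices $\mathrm{Id}+X_\pm$ and $\operatorname{diag}(2^a,1)$. Multiply them by a cutoff equal to $1$ for $|s|\le1$, that is for $|\varphi|\le10\pi$, and to $0$ for $|s|\ge\frac32$. Each run moves $\varphi$ by less than $\pi$, because its linear flow leaves a line invariant.

A nontrivial factor of $V$ has $\varepsilon c=\pm2^{-a}$ with $a\ge0$. It is the conjugate of $\mathrm{Id}\pm X_+$ or $\mathrm{Id}\pm X_-$ by $\operatorname{diag}(2^a,1)^{\mp1}$ or $\operatorname{diag}(2^a,1)^{\pm1}$, with the exponent depending only on which of $X_+,X_-$ occurs. So it is realized by three runs. Their net effect is the time-one map of $d\varphi/d\sigma=\varepsilon c\det(\nu,X_\pm\nu)$, which moves $\varphi$ by at most $\varepsilon|c|$.

Let $W_1$ apply these triples for the factors of $V$, from right to left, with three trivial runs for each trivial factor. Suppose it starts at $|\varphi|\le6\pi$. The net displacements add up to at most $\varepsilon/\varepsilon_0<1$ in absolute value. So $\varphi$ always stays within $3\pi+1$ of its initial value, and the cutoff plays no role. By \eqref{eq:sign}, $W_1(\varphi)-\varphi$ has the sign of $\Theta$.

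Let $W_2$ be the single instruction
\[
ds/d\sigma=-\lambda\operatorname{sign}(s)\max(|s|-\tfrac13,0)^{r+1}.
\]
Choose the constant $\lambda$ so large that $W_2$ maps $[-2,2]$ into $[-\frac12,\frac12]$, where $|\varphi|<6\pi$. Take the field of Lemma \ref{lem:flow} for $W_1,W_2$. It has no fixpoints and leaves $\mathcal A$ forward invariant, so it has a periodic orbit.

\smallskip\noindent{\bf The periodic orbits.}
A periodic orbit crosses the positive axis at a fixed point $\varphi$ of $W_2\circ W_1$. This point is in the image of $W_2$, so $|\varphi|<6\pi$. Put $\beta=40\arctan\frac13>4\pi$, and suppose $\Theta>0$.

We claim that $\varphi>\beta$. Assume that $\varphi\le\beta$. If $W_1(\varphi)\le\beta$, then $W_2(W_1(\varphi))\ge W_1(\varphi)>\varphi$. If $W_1(\varphi)>\beta$, then $W_2(W_1(\varphi))>\beta\ge\varphi$. Both cases are impossible.

So the angle exceeds $\beta-3\pi-1>2$ along the entire orbit. This gives $s>\frac1{20}$, that is, $\rho>\frac78+\frac1{160}$. The case $\Theta<0$ is symmetric.

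\smallskip\noindent{\bf The circuit.}
The number of strips is at most exponential in a polynomial of the input length. The circuit finds the strip containing $(u,v)$ by binary search with sign gates. All words at one level of the recursion have the same length, so the circuit can identify the instruction of that strip by descending through the $d$ levels. It computes the parameter $a$ by repeated squaring, and then evaluates polynomials of bounded degree in $u,v$. Finally we slow the field down as before.
\end{proof}

\section{Discussion and Open Problems}

The Poincar\'e--Bendixson theorem limits what a planar orbit can do, but it gives no efficient way of finding out what the orbit does. A planar flow has one register and cannot revisit its past. Even so, it can build a huge number in a single turn and then read one of its digits by spiraling. This is enough for a non-elementary lower bound, and for {\bf EXP}-hardness when there are no fixpoints.

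\medskip
\paragraph{\bf Is it {\bf EXP}-hard to find some cycle in an invariant annulus?}
This is the part of the question of \cite{PV} for which we have only evidence. A periodic orbit cannot pass through a spiral, so the digit of Lemma \ref{lem:digit} is of no use there. Our proof of Theorem \ref{thm:cc} evaluates the sign of an iterated matrix product whose entries are powers of two. It would be interesting to know whether this sign problem, with the exponents written in binary, is {\bf P}-hard.

\medskip
\paragraph{\bf What about polynomial fields?}
Our fields are piecewise polynomial, and the proofs use the pieces: different cells have different exact first integrals. Approximation by a single polynomial would destroy the digit that the spiral reads. We do not know whether explicit polynomial fields in the plane admit elementary prediction.

\medskip
\paragraph{\bf Is a tower the end?}
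We know of no upper bound to match Theorem \ref{thm:tower}. The natural route to one is a lower bound on the nonzero drifts that a piecewise polynomial return map can have. This appears to be a problem in transcendental number theory.

\end{document}
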